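\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{A Majorana mass for the neutron from an exotic instanton\\ in a compact three-family string model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exotic instantons have been proposed as a direct source of the six-quark operator behind neutron-antineutron oscillations. The proposal has been studied in local quivers with undetermined couplings, and its original superpotential vanishes by color antisymmetry. We give a non-vanishing realization in a compact model: type I string theory on a Schoen Calabi-Yau threefold, with six stacks of magnetized D9-branes. The model is supersymmetric and tadpole free. It has a massless hypercharge, three net families and no chiral exotics. A rigid $O(1)$ instanton with eight charged zero modes generates a $\Delta B=2$ superpotential, whose flavor structure we compute exactly. The instantons that could induce proton decay can be made arbitrarily heavier, consistently with the D-terms. We also derive the two-loop matching to the neutron-antineutron operator. Moduli are not stabilized, and the spectrum contains vector-like pairs.
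\end{abstract}

\maketitle

\section{Introduction}

A Majorana mass for the neutron would violate baryon number by two units and make neutrons oscillate into antineutrons. The oscillation time exceeds $0.86\times10^{8}$ s from free neutrons \cite{ILL}, and $4.7\times10^{8}$ s from bound ones \cite{SK}. A theory of this mass must produce an operator $(udd)^2$ and also explain why the proton is so long lived.

D-brane models are a natural setting. Baryon number is a massive $U(1)$, exact in perturbation theory and broken by Euclidean branes \cite{BCW,IU,Florea}. Addazi and Bianchi used such exotic instantons to give mass to colored mediators of the oscillation \cite{AB}. Addazi then proposed that one instanton could generate the whole superpotential $(U^cD^cD^c)^2$, with no mediator \cite{Addazi}. The idea was taken up in \cite{Addazi2,AVV}.

These constructions are local, which leaves three questions open. First, the couplings of the zero modes are free parameters, and the form assumed for them gives zero, as we show below. Second, the branes that cancel tadpoles on a compact space can add zero modes that remove the effect. Third, a compact space has other instantons, which may destabilize the proton.

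For other couplings, Cveti\v c and Weigand addressed the second question in type I theory \cite{CW}. They obtained neutrino masses and Polonyi terms in four-family $SU(5)$ models with chiral exotics. Line bundles and instanton Pfaffians on Schoen manifolds have been studied in heterotic theory \cite{GV,GLR,BO}. We know of no compact model of the direct six-quark mechanism.

In this paper we answer all three questions in one model, with the following properties.
\begin{enumerate}
\item All tadpole and quantization conditions hold, with no D5-branes. The D-terms vanish at arbitrarily large radius.
\item The massless gauge group is $SU(3)\times SU(2)\times U(1)_Y\times SU(8)$. The chiral spectrum is that of three Standard Model families, and no massless matter is charged under $SU(8)$.
\item A Euclidean D1-brane (E1) on a rigid curve $C$, the only curve in its class, generates
\begin{equation}\label{main}
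W_C=\frac{\kappa\,e^{-S_C}}{M_S^{3}}\,\big[U_1D_1\cD(t_1)\big]\big[U_2D_2\cD(t_2)\big],\qquad \kappa\neq0 .
\end{equation}
Brackets denote contraction with $\epsilon_{ijk}$. The $U_i$ are up-type antiquark superfields, and the $D_i$ and $\cD(t_i)$ are down-type ones.
\item Every instanton that changes $B$ by an odd amount, or changes $L$, has an action that can be made arbitrarily large at fixed $S_C$.
\end{enumerate}
We take as input the standard rules for type I vacua \cite{BHW,Bachas,CW} and Witten's formula for the instanton superpotential \cite{Witten}. They are stated where they are used. The step from (\ref{main}) to the neutron mass also needs soft terms, which we treat as parameters.

\section{A compact (MS)SM quiver for an exotic Majorana neutron}

We begin with a constraint on any such model. An $SU(3)$ invariant of degree six in commuting antitriplets is a sum of products of two determinants. Each flavor therefore occurs in it at most twice. This is the analogue of the flavor antisymmetry of the coupling $U^cD^cD^c$ \cite{Zwirner,GS}.

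In \cite{Addazi} the flavor tensor is a product $c^{(1)}c^{(1)}c^{(2)}c^{(2)}c^{(2)}c^{(2)}$. The single combination $\sum_f c^{(2)}_fD^c_f$ then occurs four times, and the superpotential is identically zero. The term with first-generation fields alone vanishes for any choice of couplings. The alternative $(QQD^c)^2$ offered there has hypercharge $4/3$. A working model thus needs an instanton that distinguishes flavors, followed by a flavor change at low energy.

\subsection{The manifold and the branes}

Let $B_1,B_2$ be rational elliptic surfaces with irreducible fibers, fiber class $f$ and zero sections $\sigma_1,\sigma_2$. We compactify on the fiber product \cite{Schoen}
\[
X=B_1\times_{\PP^1}B_2 .
\]
All projections to $\PP^1$ are called $\pi$, and $t$ is the coordinate there. The string length $2\pi\sqrt{\alpha'}$ is set to one.

On each surface $H^2(B_i,\mathbb Z)=\langle\sigma_i,f\rangle\oplus E_8(-1)$. We write $\langle\,,\rangle$ for the positive form on $E_8$. Each $\bw\in E_8$ labels a section:
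\[
\ell_{\bw}=\sigma_i+\bw+\tfrac12|\bw|^2f,\qquad \ell_\bw\cdot\ell_{\bw'}=\tfrac12|\bw-\bw'|^2-1 .
\]
The lattice $\Lambda=H^2(X,\mathbb Z)$ is spanned by classes $y_i$ pulled back from $B_i$, with the two copies of $f$ identified. Three classes from the same surface have zero product, and
\begin{equation}\label{ring}
y_1y_1'y_2=(y_1\cdot y_1')(y_2\cdot f),\quad y_1y_2y_2'=(y_1\cdot f)(y_2\cdot y_2'),\quad c_2(X)\cdot y_i=12\,y_i\cdot f .
\end{equation}

The instanton will wrap $C=\sigma_1\times_{\PP^1}\sigma_2$, a rational curve with normal bundle $\cO(-1)^{\oplus2}$. We write line bundles additively and use only those of the form
\begin{equation}\label{param}
x=\big(m\sigma_1+(k+m)f+\bu\big)+\bv ,
\end{equation}
with $\bu$ in the first $E_8$ and $\bv$ in the second. Then $x\cdot C=k$.

In the first $E_8$ choose $\rho=(2,0^7)$, $\alpha=(1,1,0^6)$ and $\gamma=\frac12(1^8)$. They satisfy
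\[
|\rho|^2=4,\quad |\alpha|^2=|\gamma|^2=2,\quad \langle\rho,\alpha\rangle=2,\quad\langle\rho,\gamma\rangle=\langle\alpha,\gamma\rangle=1 .
\]
In the second choose roots $P,P'$ with $\langle P,P'\rangle=1$, and set $R=P-P'$ and $\omega=\frac12(P+P')$. Then $|R|^2=2$, $|\omega|^2=\frac32$ and $\langle R,\omega\rangle=0$. The vectors $\omega\pm R/2$ are roots.

\begin{table}[h]
\begin{tabular}{c|c|cccc|c}
$x$&$n_x$&$m$&$\bu$&$\bv$&$k$&$Y_x$\\\hline
$a$&3&0&$\rho$&$\omega$&2&$1/6$\\
$b$&2&1&$\alpha$&$\omega$&0&0\\
$c$&1&$-1$&$-\rho$&$\omega$&0&$1/2$\\
$d$&1&1&$-\gamma$&$-\omega$&$-2$&$1/2$\\
$e$&1&0&$\gamma$&$2R-\omega$&0&$1/2$\\
$h$&8&0&0&$R/2$&0&$-1/4$
\end{tabular}
\caption{The D9-brane stacks. Stack $x$ has gauge group $U(n_x)$ and $U(1)$ generator $Q_x$. The hypercharge is $Y=\sum_xY_xQ_x$.}
\label{stacks}
\end{table}

The model is defined by Table \ref{stacks}. Its gauge bundle is $\mathcal V=\bigoplus_x(x\oplus x^{-1})^{\oplus n_x}$. Each $x$ lies in $\Lambda+R/2$, so $\mathcal V$ has no vector structure \cite{Bachas}, while all sums $x\pm x'$ are ordinary line bundles. Since $R\cdot C=0$, the obstruction is trivial on $C$. Baryon and lepton number are $B=Q_a/3$ and $L=-Q_e$.

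We take the complex structure general, in the following sense.
\begin{itemize}
\item[(G1)] The section $\ell_{2\omega}$ meets $\sigma_2$ over two distinct points $t_1,t_2$.
\item[(G2)] Mark the points of $\PP^1$ over which $B_1$ has a singular fiber or $\ell_\bu$ meets $\sigma_1$, for the finitely many $\bu\ne0$ that occur in $x\pm x'$. Do the same for $B_2$ and the vectors $\bv\neq0$. The two marked sets are disjoint.
\end{itemize}
For (G1), let $B_2$ be the blow-up of $\PP^2$ at the base points of a general cubic pencil. Take $\sigma_2$ to be the line through two base points and $\ell_{2\omega}$ the conic through five others. These meet transversally in two points. The identification is allowed because the vectors of norm 6 form one Weyl orbit. Condition (G2) then holds after a general M\"obius transformation of the base of $B_1$. It also makes $X$ smooth.

\subsection{The massless spectrum}

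Chiral multiplets with the charges of $x\pm x'$ are counted by $H^1(X,x\pm x')$, and antisymmetric tensors by $H^1(X,\pm2x)$ \cite{BHW}. There are no adjoint multiplets, since $H^1(X,\cO)=0$.

Let $x$ now be any of these bundles, written as in (\ref{param}) with $m\ge0$. Serre duality gives $h^1(-x)=h^2(x)$. We claim that
\begin{equation}\label{coh}
\big(h^1(x),h^1(-x)\big)=
\begin{cases}
\big(m(\tfrac12|\bv|^2-1),\,0\big)& m>0,\ \bv\ne0,\\
(r,\,r+m)& m>0,\ \bv=0,\\
(0,0)& m=0,\ \bu\neq0,\ \bv\ne0,\\
(N,N)& m=0,\ \text{exactly one of }\bu,\bv\text{ zero},
\end{cases}
\end{equation}
where
\[
r=\tfrac12|\bu|^2-1-mk-\tfrac12m(m+1),\qquad N=\tfrac12(|\bu|^2+|\bv|^2)-1 .
\]

To prove this, note that $R\pi_*x$ is the derived tensor product of the direct images from $B_1$ and $B_2$. For $\bv\neq0$ we have $\pi_*\cO(\bv)=0$, and $R^1\pi_*\cO(\bv)$ is a torsion sheaf supported where $\ell_\bv$ meets $\sigma_2$. Its length is $\frac12|\bv|^2-1$ by Riemann-Roch. For $\bv=0$ the two direct images are $\cO$ and $\cO(-1)$. The same statements hold on $B_1$ when $m=0$. When $m>0$ the only direct image from $B_1$ is a vector bundle $\mathcal E$ of rank $m$, and Riemann-Roch gives $\chi(\mathcal E)=-r$.

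The first and last cases follow at once, and the third follows from (G2). In the second case $H^i(X,x)=H^i(\mathcal E)\oplus H^{i-1}(\mathcal E(-1))$. We show in Sec.~\ref{cons} that $x$ has zero slope, so it has no sections and $H^0(\mathcal E)=0$. Hence $h^1(x)=r$ and $h^2(x)=r+m$.

\begin{table}[h]
\begin{tabular}{c|cccc|c|cc}
$x$&$m$&$|\bu|^2$&$|\bv|^2$&$k$&representation of $x$&$h^1(x)$&$h^1(-x)$\\\hline
$a+b$&1&10&6&2&$(3,2)_{1/6}$&2&0\\
$b-a$&1&2&0&$-2$&$(\bar3,2)_{-1/6}$&1&2\\
$-a-c$&1&0&6&$-2$&$(\bar3,1)_{-2/3}$&2&0\\
$a+d$&1&4&0&0&$(3,1)_{2/3}$&0&1\\
$d-a$&1&8&6&$-4$&$(\bar3,1)_{1/3}$&2&0\\
$a-c$&1&16&0&2&$(3,1)_{-1/3}$&4&5\\\hline
$b-e$&1&2&14&0&$(1,2)_{-1/2}$&6&0\\
$b+e$&1&6&8&0&$(1,2)_{1/2}$&3&0\\
$d+e$&1&0&14&$-2$&$(1,1)_{1}$&6&0\\
$-c-e$&1&4&8&0&$(1,1)_{-1}$&3&0\\
$e-c$&1&8&14&0&$(1,1)_{0}$&6&0\\
$d-e$&1&8&8&$-2$&$(1,1)_{0}$&3&0\\\hline
$b-c$&2&10&0&0&$(1,2)_{-1/2}$&1&3\\
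$b+d$&2&2&0&$-2$&$(1,2)_{1/2}$&1&3\\
$c+d$&0&8&0&$-2$&$(1,1)_{1}$&3&3\\
$2b$&2&8&6&0&$(1,1)_{0}$&4&0\\
$d-c$&2&4&6&$-2$&$(1,1)_{0}$&4&0
\end{tabular}
\caption{All non-empty charged sectors.}
\label{spectrum}
\end{table}

Table \ref{spectrum} lists the result. The sectors $2a$, $a\pm e$, $b+c$, $b-d$, $a\pm h$ and $e\pm h$ are empty by the third case of (\ref{coh}). The sectors $b\pm h$, $c\pm h$, $d\pm h$ and $2h$ are empty because their $\bv$ is a root.

The net chiral content is three copies of $(Q,U^c,D^c,L,E^c)$. There are also four Higgs pairs and seventeen neutral singlets. The remaining states are vector-like pairs: one of type $Q$, four of type $D^c$, three of type $L$ and six of type $E^c$. No color singlet has fractional charge.

\subsection{The instanton superpotential}

An E1-brane on a rigid rational curve is an $O(1)$ instanton. Its contribution to the superpotential is \cite{Witten}
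\begin{equation}\label{pf}
W_C\propto e^{-S_C}\,\mathrm{Pf}\big(\db_{\mathcal V|_C\otimes\cO(-1)}\big).
\end{equation}
The omitted determinants are non-zero and do not depend on the gauge bundle. Matter fields enter as deformations of $\mathcal V$; see also \cite{BCW,DW}. We compute (\ref{pf}) as an exact function of all $U^c$ and $D^c$ fields, with the other charged fields set to zero.

Only stacks $a$ and $d$ have non-zero degree on $C$. There are therefore eight charged zero modes, against twelve in \cite{Addazi}. They are the coefficients of linear polynomials $\tau(t)$ and $\beta(t)$, where $\tau$ is a color triplet. Eight modes cannot absorb six quarks through cubic couplings alone. The missing couplings have the form $\tau\tau\,U^cD^c$, and we must show that they are non-zero.

\emph{The quark fields.} Let $F_i=E_i\times E_i'$ be the fiber of $X$ over $t_i$. Write $o_i$ for the origin of $E_i$, and also for the point $C\cap F_i$. The bundles $-a-c$ and $d-a$ have $\bv=-2\omega$, which is trivial on $E_i'$. On $F_i$ each is therefore pulled back from a degree-one bundle on $E_i$ and has a single section. Call these sections $\theta_i$ and $\phi_i$. The first bundle has $\bu=0$ and the second has $\bu\ne0$, so by (G2)
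\begin{equation}\label{zeros}
\theta_i(o_i)=0,\qquad \phi_i(o_i)\ne0 .
\end{equation}

For either bundle $x$ we have $H^0(X,x+F_1+F_2)=0$, since $x$ has no sections on a general fiber. The connecting map $\bigoplus_iH^0(F_i,x)\to H^1(X,x)$ is thus injective, and by Table \ref{spectrum} it is bijective. This defines fields $U_1,U_2$ and $D_1,D_2$. They are represented by the currents $\theta_i\delta_i$ and $\phi_i\delta_i$, where $\delta_i=\db\,(t-t_i)^{-1}$.

The other antiquarks are not localized, and we represent them by smooth forms. One is $U_3\in H^1(X,-a-d)$. The rest lie in $H^1(X,c-a)$, where $c-a$ is pulled back from $\cO(5f-\ell_{2\rho})$ on $B_1$. Since $R^1\pi_*\cO(-\ell_{2\rho})=\cO(-1)$, these five fields are the coefficients of a quartic polynomial $\cD(t)$. The value $\cD(t_i)$ is the class of the restricted form in $H^1(E_i,\cO(-z_i))$, where $z_i=\ell_{2\rho}\cap E_i$. By (G2), $z_i\neq o_i$.

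\emph{The deformed bundle.} Let $A_1$ be the sum of these $(0,1)$-forms. The only non-zero brackets among them are $[U_i,\cD]$ and $[D_i,U_3]$. Both lie in the sector $-2a$, which commutes with all these fields. Integrability therefore requires a single correction $A_2$, with
\[
\db A_2=-A_1\wedge A_1 .
\]
It exists and is unique up to gauge transformations, because $H^2(X,-2a)=H^1(X,-2a)=0$.

The localized fields and $A_2$ lie in an abelian ideal. They enter the equations linearly, and no product of two currents occurs. We may thus use the currents in place of smooth representatives.

Suppressing color and an overall sign, the $U_i\cD$ part of $A_2$ is $U_i\,g_i\delta_i$, where
\begin{equation}\label{massey}
\db g_i=\theta_i\,\cD|_{E_i}.
\end{equation}
Here $g_i$ is a smooth section of $\cO(o_i-z_i)$. This bundle has degree zero and is non-trivial, so (\ref{massey}) has exactly one solution. The $D_iU_3$ part is supported on $F_i$ in the same way.

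The value $g_i(o_i)$ is a triple Massey product on an elliptic curve, of the kind studied in \cite{Pol}. To find it, let $\psi$ be the section of $\cO(z_i)$ and $\zeta$ a flat coordinate on $E_i$. The function $g_i\psi/\theta_i$ is singular only at $o_i$. Stokes' theorem and (\ref{massey}) give
\[
\int_{E_i}d\zeta\wedge\psi\,\cD=\pm2\pi i\,\frac{g_i(o_i)\,\psi(o_i)}{\partial_\zeta\theta_i(o_i)} .
\]
The left side is the Serre pairing, a non-zero multiple of $\cD(t_i)$. Also $\psi(o_i)\ne0$, since $z_i\ne o_i$. Therefore
\begin{equation}\label{kap}
g_i(o_i)=\kappa_i\,\cD(t_i),\qquad \kappa_i\neq0 .
\end{equation}

\emph{The fermionic integral.} Let $\tau,\chi,\beta$ be the fermions on $C$ with values in $a,c,-d$, each twisted by $\cO(-1)$. Let $\tilde\tau,\tilde\chi,\tilde\beta$ be their partners in the dual bundles, and write $\tau_i=\tau(t_i)$. Up to non-zero numerical factors in each term, the action is
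\begin{align}
\mathcal S={}&\int_C\Big(\tilde\tau\cdot\db\tau+\tilde\chi\,(\db\chi+\cD\cdot\tau)+\tilde\beta\,(\db\beta+U_3\cdot\tau)\Big)\nonumber\\
&+\sum_{i=1,2}\Big(\theta_i(o_i)\,\chi(t_i)\,U_i\cdot\tau_i+\phi_i(o_i)\,\beta(t_i)\,D_i\cdot\tau_i
+\kappa_i\,(U_i\cdot\tau_i)(\cD(t_i)\cdot\tau_i)+(D_i\cdot\tau_i)(\nu_iU_3\cdot\tau_i)\Big).\label{action}
\end{align}
The constants $\nu_i$ will not be needed. The fermions of stacks $b,e,h$ give a non-zero constant.

The integral over $\tilde\tau$ makes $\tau$ holomorphic. The integral over $\tilde\chi$ fixes $\chi$, which then drops out by (\ref{zeros}). The integral over $\tilde\beta$ fixes $\beta$ up to a linear polynomial. All the Jacobians are independent of the matter fields.

Because $t_1\ne t_2$, we can use $\tau_1,\tau_2,\beta(t_1),\beta(t_2)$ as the remaining variables. The two $\beta$ integrals give $\prod_i\phi_i(o_i)\,D_i\cdot\tau_i$. Since $(D_i\cdot\tau_i)^2=0$, this removes the terms containing $U_3$. What is left factorizes:
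\[
\mathrm{Pf}\propto\prod_{i=1,2}\kappa_i\phi_i(o_i)\int d^3\tau_i\,(D_i\cdot\tau_i)(U_i\cdot\tau_i)(\cD(t_i)\cdot\tau_i).
\]
Each integral is a determinant. With (\ref{zeros}) and (\ref{kap}), this proves (\ref{main}).

No other curve can cancel this term. The divisors $\sigma_1+f$ and $\sigma_2+f$ have degree zero on $C$ and are nef. Any other irreducible curve maps, in $B_1$ or in $B_2$, onto a curve different from the zero section. Hence
\begin{equation}\label{gap0}
(\sigma_1+f)\cdot\Gamma\ge1\quad\text{or}\quad(\sigma_2+f)\cdot\Gamma\ge1\qquad\text{for every irreducible }\Gamma\ne C .
\end{equation}
So $C$ is the only effective curve in its class, and cancellations of the type found in \cite{BW} cannot occur. Other classes come with different exponentials of the K\"ahler moduli.

\subsection{Tadpoles, hypercharge and supersymmetry}\label{cons}

Without D5-branes, the consistency conditions are \cite{BHW,Bachas}
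\begin{equation}\label{tad}
\sum_xn_x=16,\qquad \tfrac12\sum_xn_x\,x^2=-c_2(X),\qquad \sum_xn_x\,x\in2\Lambda .
\end{equation}
The first is read off from Table \ref{stacks}. For the second, (\ref{ring}) gives
\[
x^2\cdot(y_1+y_2)=(m^2+2mk-|\bu|^2)\,y_2\cdot f-|\bv|^2\,y_1\cdot f+2m\,\bv\cdot y_2 .
\]
It therefore reduces to three sums, which we write in the order $a,b,c,d,e,h$:
\begin{align*}
\sum n_x|\bv|^2&=\tfrac92+3+\tfrac32+\tfrac32+\tfrac{19}2+4=24,\\
\sum n_x(|\bu|^2-m^2-2mk)&=12+2+3+5+2+0=24,\\
\sum n_x\,m\,\bv&=0+2\omega-\omega-\omega+0+0=0 .
\end{align*}
For the third condition, Table \ref{stacks} gives
\begin{equation}\label{rel}
a+c+d+e=4h .
\end{equation}
Thus $\sum n_xx=2(a+b+6h)$, and $a+b+6h\in\Lambda$.

A combination $\sum Y_xQ_x$ is massless if and only if \cite{BHW}
\[
\sum_xn_xY_x\,x=0,\qquad \sum_xn_xY_x\,\varepsilon(x)=0,\qquad\text{where}\quad\varepsilon(x)=\tfrac16x^3+\tfrac1{24}\,x\cdot c_2(X).
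\]
For hypercharge the first equation is (\ref{rel}). From (\ref{ring}), $\varepsilon(x)=\frac12m(1-|\bv|^2)$, which equals $-m/4$ for every stack. The second equation then holds by cancellation between $c$ and $d$. The classes $a,b,c,d,h$ are linearly independent, so the other five $U(1)$'s are massive.

The D-term of stack $x$ vanishes when $\frac12x\cdot J^2=\varepsilon(x)$, with $J$ the K\"ahler class \cite{BHW,CW}. We take
\begin{equation}\label{J}
J=V_C\,f+p\,(\sigma_1+f+\xi)+q\,(\sigma_2+f+\eta),\qquad \xi=\tfrac25\rho,\quad\eta=\tfrac4{15}\omega ,
\end{equation}
with $V_C,p,q>0$. Then $J\cdot C=V_C$. The same class can be written as
\begin{equation}\label{J2}
J=V_Cf+\tfrac p5(\sigma_1+f)+\tfrac{2p}5(\sigma_1+\ell_\rho)+\tfrac{3q}5(\sigma_2+f)+\tfrac{2q}{15}(\sigma_2+\ell_P+\ell_{P'}+f).
\end{equation}
Each divisor in parentheses is effective and has non-negative degree on its own components, so it is nef. The class $\sigma_i+2f$ is ample on $B_i$. Hence any positive combination of $f$, $\sigma_1+f$ and $\sigma_2+f$ is ample on $X$, and $J$ lies inside the K\"ahler cone.

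Using (\ref{ring}) again,
\[
\frac{x\cdot J^2}{2pq}=k-\langle\bu,\xi\rangle-\langle\bv,\eta\rangle+mM,\qquad M=1+\frac{V_C}p+\frac{q}{2p}\,(1-|\eta|^2).
\]
The products of $\rho,\alpha,\gamma$ with $\xi$ are $\frac85,\frac45,\frac25$. Also $\langle\omega,\eta\rangle=\frac25$, $\langle R,\eta\rangle=0$ and $|\eta|^2=\frac8{75}$. For all six stacks this gives
\[
k-\langle\bu,\xi\rangle-\langle\bv,\eta\rangle=-\tfrac65\,m .
\]
All slopes therefore vanish at $M=\frac65$, as was used in (\ref{coh}). Including $\varepsilon(x)=-m/4$, the six D-terms reduce to the single equation
\begin{equation}\label{Dterm}
p=5V_C+\frac{67}{30}\,q+\frac5{4q}.
\end{equation}
Both $V_C$ and $q$ remain free. We can take them large, so that all curves are large in string units and all gauge kinetic terms are positive.

\subsection{From the superpotential to the neutron mass}

Suppose that supersymmetry is broken and the vector-like pairs become massive. The fields in (\ref{main}) then restrict to linear combinations of three light families. In this subsection $u,d,s$ denote the light antiquarks, and tildes denote their scalar partners. Equation (\ref{main}) contains $[u\,d\,s]^2/\mathcal M^3$, with
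\[
\frac1{\mathcal M^3}=\frac{\kappa\,e^{-S_C}}{M_S^3}\prod_{i=1,2}(U_i)_u\Big((D_i)_d\,\cD(t_i)_s-(D_i)_s\,\cD(t_i)_d\Big).
\]
Subscripts indicate components along the normalized mass eigenstates. The coefficient is non-zero for a generic orientation of these eigenstates, which we assume.

This operator changes strangeness by two units, so by itself it gives $NN\to KK$. A neutron mass arises when four squarks are converted to quarks by two gluino exchanges, with $\tilde s$-$\tilde d$ mixing on both strange lines. The dressing is like that of dimension-five proton decay \cite{Weinberg,SY}, and the role of the mixing is as in \cite{Zwirner}.

Take a common squark mass $\tilde m$, a gluino mass $M_g$ and a small off-diagonal entry $m^2_{ds}$. We work at order $\alpha_s^2\,(m^2_{ds})^2$. A gluino loop turns a squark pair containing $n$ strange squarks into a first-generation quark pair. Its color factor is $T^a\otimes T^a$ and its coefficient, up to a common sign, is
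\[
K_n=\frac{\alpha_s}{2\pi}\,M_g\,(-m^2_{ds})^n\,I_{n+2},\qquad I_n=\int_0^\infty\frac{z\,dz}{(z+\tilde m^2)^n(z+M_g^2)} .
\]

Write $(qq')$ for the Lorentz-scalar bilinear of $q,q'\in\{u,d\}$, and define
\[
Z_k=\epsilon_{ijk}\tilde u^i\tilde d^j,\qquad \cZ_k=\epsilon_{ijk}(u^id^j),\qquad \cQ=\cZ_k\cZ_l\,(d^kd^l),\qquad w=(Z_k\tilde s^k)^2 .
\]
The superpotential vertex is $-\mathsf Fw/\mathcal M^3$, where $\mathsf F=\frac12\sum_{q,q'}(q^iq'^j)\,\partial_{\tilde q^i}\partial_{\tilde q'^j}$. Let $\mathsf F_A$ be the color-antisymmetric part of $\mathsf F$. Since $T^a\otimes T^a$ is half the color exchange minus $\frac16$, the loops act as $K_n\mathsf G_n$, with
\[
\mathsf G_0=\tfrac13\mathsf F-\mathsf F_A,\qquad
\mathsf G_1=\big(\tfrac12X^k-\tfrac16X_0^k\big)\partial_{\tilde s^k},\qquad
\mathsf G_2=\tfrac16(d^kd^l)\,\partial_{\tilde s^k}\partial_{\tilde s^l}.
\]
Here $X^k=\sum_q(q^kd^i)\partial_{\tilde q^i}$ and $X_0^k=\sum_q(q^id^k)\partial_{\tilde q^i}$. The sum of the two-loop graphs is
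\begin{equation}\label{graphs}
\mathcal L=-\mathcal M^{-3}\,\mathsf F\big(K_0K_2\,\mathsf G_0\mathsf G_2+\tfrac12K_1^2\,\mathsf G_1^2\big)w .
\end{equation}

The Schouten identity for two-component spinors gives $\mathsf F^2=\mathsf FX_0^k=0$. Contracting epsilon tensors gives $\mathsf F_A(Z_kZ_l)=\frac32(\cZ_kZ_l+\cZ_lZ_k)$. Together these imply
\[
\mathsf F\mathsf G_0\mathsf G_2w=-\cQ,\qquad
\mathsf F\mathsf G_1^2w=\tfrac12\mathsf F\big(2Z_l\,X^kX^lZ_k+(X^kZ_k)^2+(X^kZ_l)(X^lZ_k)\big).
\]
Since $X^kZ_k=\cZ_j\tilde d^j$ and $X^kX^lZ_k=\cZ_j(d^jd^l)$, the first two terms in the last bracket give $2\cQ$ and $\cQ$ under $\mathsf F$.

The third term has isospin one. It is thus a multiple of $\cQ$, the only such operator of this chirality \cite{Lattice}. To fix the multiple, keep only the quark components $u^1,d^2,d^3$, for which $\cQ=-\frac32(u^1u^1)(d^2d^2)(d^3d^3)$. Insert
\[
X^kZ_l=\epsilon_{ijl}\big((u^kd^i)\,\tilde d^j+\tilde u^i\,(d^kd^j)\big)
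\]
and use $(\lambda\mu)(\lambda\nu)=-\frac12(\lambda\lambda)(\mu\nu)$. The $\tilde d\tilde d$, $\tilde u\tilde d$ and $\tilde u\tilde u$ parts give $\cQ$, $0$ and $2\cQ$. Hence $\mathsf F\mathsf G_1^2w=3\cQ$, and (\ref{graphs}) becomes
\begin{equation}\label{nn}
\mathcal L_{n\bar n}=\Big(\frac{\alpha_s}{2\pi}\Big)^2\,\frac{M_g^2\,(m^2_{ds})^2}{\mathcal M^3}\,\Big(I_2I_4-\frac32I_3^2\Big)\,\cQ+\text{h.c.}
\end{equation}

The combination of integrals tends to $-1/(24\tilde m^8)$ for $M_g\ll\tilde m$. It is therefore non-zero for generic masses, although it has a zero at $M_g=\tilde m$. Up to a phase, $8\cQ^\dagger$ is the operator $Q_1$ of \cite{Lattice}, whose neutron-antineutron matrix element is found there to be non-zero. So (\ref{nn}) gives the neutron a Majorana mass. Compared with the estimate $1/(\mathcal M^3M_{\rm SUSY}^2)$ of \cite{Addazi}, it carries two loop factors and two powers of squark mixing.

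\subsection{Comments on proton decay, dark matter, FCNCs and baryogenesis}

The massive $U(1)$'s are conserved in perturbation theory. An E1-brane on a curve $\Gamma$ has action $2\pi J\cdot\Gamma/g_s$ and violates $Q_x$ by $n_x\,x\cdot\Gamma$. Any number of instantons and anti-instantons on $C$ therefore gives
\[
\Delta B\in2\mathbb Z,\qquad \Delta L=0 .
\]
Such configurations cannot make the proton decay. They also preserve matter parity, so they cannot make the lightest superpartner decay.

In the expansion in BPS instantons and anti-instantons, either decay needs a curve $\Gamma\ne C$ or a Euclidean five-brane. Five-branes, which include the gauge instantons, have actions growing as $q^3/g_s$. For curves, (\ref{gap0}), (\ref{J2}) and (\ref{Dterm}) give
\begin{equation}\label{gap}
J\cdot\Gamma\ge\min\Big(\frac p5,\frac{3q}5\Big)>\frac{2q}5,\qquad\text{so that}\qquad\frac{{\rm Re}\,S_\Gamma}{{\rm Re}\,S_C}>\frac{2q}{5V_C}.
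\end{equation}
The D-terms leave $q/V_C$ free. Proton decay and matter-parity violation can thus be suppressed by an arbitrarily high power of the factor $e^{-S_C}$ in (\ref{main}). The bound covers every holomorphic curve in $X$. It is a parametric suppression, and we do not claim an exact symmetry.

The squark mixing in (\ref{nn}) also contributes to neutral kaon mixing, so the oscillation rate is tied to flavor constraints. The instanton on $C$ conserves lepton number. Majorana neutrino masses, and with them the leptogenesis scenario of \cite{Addazi}, do not arise at this order.

\section{Conclusions and remarks}

We have realized the direct generation of a six-quark superpotential in a compact, supersymmetric, tadpole-free model with three net families. The zero-mode couplings follow from the geometry, and they give the non-zero operator (\ref{main}). Each of its two factors comes from one fiber of $X$. The other instantons are controlled by (\ref{gap}). With generic flavor mixing, (\ref{nn}) converts the operator into a Majorana mass for the neutron.

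The model is not a complete phenomenological one. We have not stabilized the moduli or broken supersymmetry, and we have not computed the Yukawa couplings or the masses of the vector-like pairs. We have shown that $\kappa$ is non-zero but have not found its normalized value. Large $q$ weakens the gauge couplings, which we have not fitted. For a string scale near the unification scale the oscillation rate is far below experimental reach. An observable rate would require carrying the construction over to a regime with a low string scale.

\end{document}
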